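\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=3.25cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Khr}{\widetilde{\mathit{Kh}}}
\newcommand{\lkm}{\ell_{\mathrm{KM}}}
\newcommand{\los}{\ell_{\mathrm{OS}}}
\DeclareMathOperator{\Hom}{Hom}

\title{Long differentials from Khovanov homology to Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
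We show that the Kronheimer--Mrowka spectral sequence, from reduced Khovanov homology to singular instanton homology, has arbitrarily long differentials. So does the Ozsv\'ath--Szab\'o spectral sequence, which converges to the Heegaard Floer homology of the branched double cover. In both cases the greatest length attained by knots with at most $c$ crossings grows linearly in $c$. The proofs follow witnesses for the differentials of a multicomplex through a sequence of crossing changes.
\end{abstract}

\section{Introduction}

We determine, up to a constant factor, how late two spectral sequences starting from the reduced Khovanov homology of a knot can degenerate. The first is due to Kronheimer and Mrowka~\cite{KM11} and converges to singular instanton homology. The second is due to Ozsv\'ath and Szab\'o~\cite{OS05} and converges to the Heegaard Floer homology of the branched double cover. Each is the spectral sequence of a multicomplex built on the cube of resolutions of a diagram. The higher structure maps count instantons or holomorphic polygons and are very hard to compute. The pages from $E_2$ onwards are link invariants~\cite{KM14,Bal}, so we may write $\lkm(K)$ and $\los(K)$ for the last page carrying a non-zero differential.

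Non-zero higher differentials have been known from the start, for the torus knot $T_{4,5}$ in the first spectral sequence and for $T_{3,5}$ in the second. These and further examples are studied in~\cite{Bal,LoZ,Lobb}, and a conjectural combinatorial model of the second spectral sequence is explored in~\cite{Sz,Seed}. To the best of our knowledge, it has remained open whether $\lkm$ or $\los$ is bounded. Manolescu and Marengon~\cite{MM} asked the analogous question for Lee's spectral sequence, which we do not consider here. We show that neither invariant is bounded.

Our terminology follows the approach of Fu, Guan, Livernet and Whitehouse~\cite{FGLW} to the spectral sequence of a multicomplex, which builds on~\cite{CELW,LWZ}. They replace a class on the $r$-th page by a \emph{witness}, the list of $r$ elements which shows that the class survives. Witnesses form a linear functor, and a witness with leading term zero is a shorter witness. In~\cite{FGLW} this structure is used to construct model categories. Here it appears in Lemma~\ref{L:shorten}. We bound lengths from below without computing any higher structure map. We find a class which must be hit by a differential, and a long sequence of maps which keep the class non-zero on $E_2$ while each shortens the witness that kills it. The original witness must then have been long.

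\medskip
The results are the following. Let $K_n$ be the $(2,-14n-1)$-cable of the connected sum of $n$ left-handed $(2,7)$ torus knots, and let $P(-m,m+1,2m+1)$ be the pretzel knot. Theorems~\ref{T:KM} and~\ref{T:OS} say that, for a constant $C$ and all $n,m\geq 2$,
\[
\lkm(K_n)\geq n/C,\qquad\qquad \los\bigl(P(-m,m+1,2m+1)\bigr)\geq m .
\]
These knots have diagrams with $28n+1$ and $4m+2$ crossings. No differential is longer than the number of crossings, so both rates of growth are optimal.

The first inequality is the main result. It rests on two quoted results besides the standard theory: a filtered K\"unneth formula for instanton cubes~\cite{ISST1,ISST2}, and one computer calculation of Hedden and Ording~\cite{HO}. We do not compute $C$. The second inequality is much simpler. It may be familiar to experts, as the Khovanov homology of pretzel knots is known~\cite{Man}, but we have not seen it stated.

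Several other ideas are borrowed. The behaviour of Khovanov homology in twist families was studied by Watson~\cite{Wat}. Our crossing change map is a finite version of Hogancamp's periodicity map~\cite{Hog}. The integer $\nu$ of Section~\ref{S:KM} is closely related to the homomorphism $\vartheta$ of Lewark and Zibrowius~\cite{LZ}, and the band move in Lemma~\ref{L:sum} is of the kind used by Park~\cite{Park}. Connected sums are used to amplify a different torsion invariant in~\cite{ILM}.

\medskip
Section~\ref{S:prelim} recalls witnesses, complexes of tangles and the two Floer multicomplexes. Section~\ref{S:twist} contains the results on twist families which are common to both theories. Section~\ref{S:KM} treats cables and instanton homology. Section~\ref{S:OS} treats pretzel knots and deduces the rates of growth.

\section{Notations and preliminaries}\label{S:prelim}

We work over a field $k$. It is $\C$ for instanton homology and $\mathbb{F}_2$ for Heegaard Floer homology. All links have a basepoint, and $\overline L$ is the mirror image of $L$. Quantum gradings are ignored except in Lemma~\ref{L:HO}.

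\subsection{Multicomplexes and witnesses}

We adapt the conventions of~\cite{FGLW} by absorbing the signs, reversing the filtration and forgetting the second grading.

\begin{defn}
A \emph{multicomplex} is a finite-dimensional graded vector space $A=\bigoplus_p A^p$ with maps $d_i\colon A^p\to A^{p+i}$, for $i\geq 0$, whose sum $d$ has square zero. A \emph{filtered map} is a chain map $f\colon (A,d)\to (A',d)$ with a specified integer $t$ such that $f(A^{\geq p})\subseteq A'^{\,\geq p+t}$ for all $p$. For $1\leq r\leq\infty$, the space of \emph{witness $r$-cycles} in degree $p$ is
\[
ZW_r^p(A)=\{a\in A^{\geq p}\mid da\in A^{\geq p+r}\}.
\]
\end{defn}

Write $a=\sum a_j$ with $a_j\in A^{p+j}$. The condition reads $\sum_{i+j=l}d_ia_j=0$ for $l<r$, so $(a_0,\dots,a_{r-1})$ is a witness in the sense of~\cite{FGLW}. It is convenient to carry the later components along.

For $r\geq 2$, a witness $a\in ZW_r^p$ has a \emph{leading class} $[a]\in E_2^p$. This class is zero if and only if $a-dw\in A^{\geq p+1}$ for some $w\in ZW_1^{p-1}$. Put
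\[
Z_r^p=\{[a]\mid a\in ZW_r^p\},\qquad B_r^p=\{[da]\mid a\in ZW_r^{p-r}\},\qquad B^p_\infty=\textstyle\bigcup_r B^p_r .
\]
Then $0=B_1\subseteq B_2\subseteq\dots\subseteq Z_\infty\subseteq\dots\subseteq Z_2=E_2$. The $r$-th page is $Z_r/B_{r-1}$, and its differential is induced by $[a]\mapsto[da]$. Thus that differential is non-zero exactly when $B_r\neq B_{r-1}$. Elements of $Z_\infty$ are called \emph{permanent}, and
\begin{equation}\label{E:count}
\dim E_2-\dim H(A,d)=2\dim (E_2/Z_\infty).
\end{equation}
A filtered map induces a map of degree $t$ on $E_2$ which preserves each $Z_r$ and $B_r$. If it is zero on total homology, then it sends $Z_\infty$ into $B_\infty$.

\begin{lemma}\label{L:shorten}
Let $f\colon A\to A'$ be a filtered map and let $r\geq 2$. If $f$ sends $E_2^{p-r}(A)$ into $Z_\infty(A')$, then it sends $B_r^p(A)$ into $B_{r-1}(A')$.
\end{lemma}

\begin{proof}
Regrade $A'$ so that $t=0$, and let $a\in ZW_r^{p-r}(A)$. By hypothesis there is $z\in ZW_\infty^{p-r}(A')$ with $[z]=[fa]$. Hence $a'=fa-z-dw$ lies in $A'^{\,\geq p-r+1}$ for some $w$. As $da'=f(da)$, we have $a'\in ZW_{r-1}^{p-r+1}(A')$ and $f[da]=[da']$.
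\end{proof}

\subsection{Complexes of tangles}

Let $\Cc$ be Bar-Natan's additive category~\cite{BN} of crossingless tangles with two top and two bottom endpoints. Its morphisms are dotted cobordisms over $k$, and two dots on one component give zero. Every object is a sum of copies of the identity tangle $\one$ and the cup-cap tangle $e$. We write $s\colon\one\to e$ and $s'\colon e\to\one$ for the saddles, and $x_t,x_b$ for dots on the top and bottom arcs of $e$.

We use the same symbol for a tangle diagram and its complex over $\Cc$, and $XY$ means $X$ stacked above $Y$. Isotopic tangles have homotopy equivalent complexes, up to shift. The crossings $\sigma=[\one\to e]$ and $\sigma^{-1}=[e\to\one]$ are graded with $\one$ in degree $0$. With the same convention $\sigma^N\simeq Y_N$, where for $N\geq0$
\[
Y_N=\bigl[\one\xrightarrow{s}e\xrightarrow{x_t-x_b}e\xrightarrow{x_t+x_b}\cdots\to e\bigr],\qquad
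Y_{-N}=\bigl[e\to\cdots\xrightarrow{x_t+x_b}e\xrightarrow{x_t-x_b}e\xrightarrow{s'}\one\bigr],
\]
each with $N$ copies of $e$.

The \emph{closure} of $X$ is its braid closure, based on the arc leaving the bottom left endpoint. Its Khovanov complex is $\Hom_\Cc(\one,X)$. Let $y_1,y_2$ be the operations of adding a dot next to the bottom left and the bottom right endpoint. The reduced complex is $\widetilde C(X)=\Hom_\Cc(\one,X)/(y_1)$, and we write $\widetilde H(X)$ for its homology.

\begin{defn}
Let $u\colon Y_2\to\one$ be the chain map of degree $-2$ given by $s'$ on the last term. Its cone, placed in degrees $0$ to $3$, is
\[
Q=\bigl[\one\xrightarrow{s}e\xrightarrow{x_t-x_b}e\xrightarrow{s'}\one\bigr].
\]
\end{defn}

\begin{lemma}\label{L:Q}
We have $Qe\simeq0$, and $Q\sigma^N\simeq Q$ for all $N\in\Z$.
\end{lemma}

\begin{proof}
The product $ee$ is $e$ together with a circle, which may be labelled $1$ or $x$. Gaussian elimination reduces $Y_2e$ to the summand of its last term labelled $1$. On this summand, merging the circle into the top arc is the identity. So $ue$ is an equivalence and $Qe\simeq0$. The second claim follows, since $\sigma^{\pm1}$ is a cone on $\one$ and $e$.
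\end{proof}

\subsection{The Floer multicomplexes}\label{S:floer}

Each theory assigns to a diagram $D$ of a link $L$ a multicomplex $A(D)$, graded by height in the cube of resolutions. Its $E_1$ page is the reduced Khovanov complex of $D$, so $E_2=\Khr(L)$. Its total homology is
\[
F(L)=I^\natural(\overline L;\C)\quad\text{in \cite{KM11}},\qquad
F(L)=\widehat{HF}(\Sigma(\overline L);\mathbb{F}_2)\quad\text{in \cite{OS05}},
\]
where $\Sigma$ denotes the branched double cover. For the unknot, $E_2$ and $F$ are both one-dimensional. We use two properties.

\begin{enumerate}
\item[(F1)] If $D_0$ and $D_1$ are the resolutions of $D$ at a crossing, then $A(D)$ is the cone of a filtered map $A(D_0)\to A(D_1)$ which induces Khovanov's saddle map on $E_1$.
\item[(F2)] Let $H$ be the two-crossing diagram of the Hopf link, lying in a disc disjoint from $D$. For each homogeneous linear form $\lambda$ on the unreduced homology $\mathit{Kh}(H)$, there is a filtered map $A(D\sqcup H)\to A(D)$ which induces $1\otimes\lambda$ on $E_2$.
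\end{enumerate}

Property (F1) is part of the constructions in~\cite{KM11,OS05}. It provides a filtered map for every saddle, and an exact triangle for $F$. Property (F2) is the filtered K\"unneth formula for a split union, combined with the degeneration of the spectral sequence of $H$ at $E_2$. For Heegaard Floer homology see~\cite{BHL}. For instanton homology the formula is a filtered form of the excision isomorphism of~\cite{KM11}. It is proved modulo $2$ in~\cite{BHL}, and the integral theory, including the resulting crossing change maps, is in~\cite{ISST1,ISST2}.

\section{Witnesses in twist families}\label{S:twist}

In this section $F$ is either of the two theories. We fix a tangle diagram $T$, with two top and two bottom endpoints, such that the closure of $Te$ is the unknot. For $N\in\Z$, let $L_N$ be the closure of $T\sigma^N$. We grade its homology by $\Khr(L_N)=\widetilde H(T\sigma^N)$.

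\begin{defn}
Applying $u$ to the upper two crossings in $\sigma^{N+2}\simeq\sigma^2\sigma^N$ gives a map
\[
u\colon\Khr^{\,i}(L_{N+2})\to\Khr^{\,i-2}(L_N).
\]
A class in $\Khr(L_N)$ is \emph{stable} if it lies in the image of $u^j$ for every $j$.

Let $\alpha_N\colon T\sigma^Ne\to T\sigma^N$ be the saddle $s'$ at the bottom. Its source closes up to the unknot. We write $\epsilon_N\in\Khr(L_N)$ for the image of a generator, which is defined up to a non-zero scalar.
\end{defn}

The cone of $\alpha_N$ is $T\sigma^{N-1}$. Therefore $\dim\Khr(L_N)-\dim\Khr(L_{N-1})$ is $1$ if $\epsilon_N\neq0$ and $-1$ otherwise. The same holds for $F$, according to whether $\alpha_N$ is non-zero or zero on $F$. The maps $u$ and $s'$ act on different parts of the diagram, and $u$ is an equivalence on $T\sigma^{N+2}e$ by Lemma~\ref{L:Q}. We may therefore normalise so that
\begin{equation}\label{E:ueps}
u\epsilon_{N+2}=\epsilon_N .
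\end{equation}
The same lemma gives an exact sequence whose outer terms do not depend on $N$:
\begin{equation}\label{E:les}
\widetilde H^{\,i}(TQ)\to\Khr^{\,i}(L_{N+2})\xrightarrow{u}\Khr^{\,i-2}(L_N)\to\widetilde H^{\,i+1}(TQ).
\end{equation}

Each of our arguments needs Floer multicomplexes only for $N$ above some bound $N_*\leq0$. We then draw $\sigma^N$ as $N-N_*$ copies of $\sigma$ above $\sigma^{N_*}$. With these diagrams, no Reidemeister moves are needed to define $u$.

\begin{lemma}\label{L:lift}
The map $u$ is induced by a filtered map $A(L_{N+2})\to A(L_N)$.
\end{lemma}

\begin{proof}
Two saddles, one on each side of the clasp $\sigma^2$, pinch it off and turn $\sigma^2$ into $\one\sqcup H$. Under $\sigma^2\simeq Y_2$, the homology $\mathit{Kh}(H)$ in degree $2$ is that of a single circle, the closure of the last term $e$. Let $\lambda$ be the cap on this circle, extended by zero. The two saddles followed by $\lambda$ vanish on the first two terms of $Y_2$. On the last term, the second saddle splits off the circle and the cap cancels it, leaving $s'$. So the composite is $u$, and it is induced by a filtered map by (F1) and (F2).
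\end{proof}

\begin{lemma}\label{L:dies}
If $\dim F(L_N)<\dim F(L_{N-1})$, then $\epsilon_N\in B_\infty$.
\end{lemma}

\begin{proof}
The filtered map $\alpha_N$ is zero on total homology, and the generator for the unknot is permanent.
\end{proof}

\begin{prop}\label{P:stable}
Suppose there is a constant $c$ with $\dim F(L_N)\geq N-c$ for all $N\geq0$. Then $\epsilon_N\neq0$ for all large $N$. Moreover, for every $N$, all stable classes in $\Khr(L_N)$ are permanent.
\end{prop}

\begin{proof}
Put $h(N)=\dim\Khr(L_N)$. For $N\geq0$, the function $N-h(N)$ is non-decreasing, and it is at most $c$ because $h(N)\geq\dim F(L_N)$. So it is eventually constant. Thus $h(N)=h(N-1)+1$ for large $N$, which proves the first claim.

Apply (F1) to the top crossing of $\sigma^N$. This gives a filtered projection $A(L_N)\to A(L_{N-1})$ of degree $0$, whose kernel is the multicomplex of an unknot. For large $N$ the projection is surjective on $E_2$, by the count of dimensions. It preserves permanent classes, so for large $N$ each of the numbers
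\[
\delta^i(N)=\dim\bigl(\Khr^{\,i}(L_N)/Z^i_\infty\bigr)
\]
is non-decreasing in $N$, with a threshold that does not depend on $i$. By~\eqref{E:count}, their sum is $\frac12(h(N)-\dim F(L_N))$, which is bounded. Hence the sequence $(\delta^i(N))_i$ is eventually independent of $N$. In particular, $\delta^i(N)=0$ whenever both $i$ and $N$ are large.

A stable class in $\Khr^{\,i}(L_N)$ is the image under $u^j$ of a class in $\Khr^{\,i+2j}(L_{N+2j})$. For large $j$ the latter is permanent, and so is its image, by Lemma~\ref{L:lift}.
\end{proof}

\section{The Kronheimer--Mrowka spectral sequence}\label{S:KM}

Throughout this section $k=\C$ and $F(L)=I^\natural(\overline L;\C)$. For a knot $K$, let $T_K$ be the $0$-framed $2$-cable of the corresponding long knot. The closure of $T_K\sigma^N$ is the cable $K_{2,N}$, and there are isotopies
\[
T_Ke\simeq e,\qquad T_K\sigma\simeq\sigma T_K,\qquad T_KT_{K'}\simeq T_{K\#K'} .
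\]
In particular, Section~\ref{S:twist} applies to $T_K$. We first show that a fixed power of $u$ takes values in stable classes, for all connected powers $K^{\#n}$ at once. We then find a range of $N$, of length proportional to $n$, in which $\epsilon_N$ is non-zero and lies in $B_\infty$.

\subsection{A quotient category}

Let $\Oo$ be the quotient of $\Cc$ by the ideal generated by $y_1$ and $y_2$. The morphisms between $\one$ and $e$ in $\Oo$ have a basis consisting of the two identities, $s$, $s'$ and $x=ss'=x_t$. The only relation is $s's=0$. Stacking on top preserves the ideal, so every complex over $\Cc$ acts on the bounded homotopy category $K^b(\Oo)$. We write $\Hom^*$ for morphisms of all degrees in $K^b(\Oo)$.

This is the homotopy category of projectives over a gentle algebra. By~\cite{BM}, its indecomposable objects are string and band complexes. Here there are no bands, and up to shift the strings are
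\[
Y_N\ \ (N\in\Z),\qquad
S_j=[\one\xrightarrow{s}e\xrightarrow{x}\cdots\xrightarrow{x}e\xrightarrow{s'}\one],\qquad
P_j=[e\xrightarrow{x}\cdots\xrightarrow{x}e],
\]
where $S_j$ and $P_j$ have $j\geq1$ copies of $e$. By inspection, $\Hom^*(e,-)$ has dimension $1$ on $Y_N$, dimension $0$ on $S_j$ and dimension $2$ on $P_j$. We also have $eX\cong e\otimes\Hom_\Oo(e,X)$. Hence $eS_j\simeq0$, and so $\sigma^{\pm1}S_j\simeq S_j$, with no shift.

For a complex $X$ over $\Cc$ we have $\Hom^*(e,X)=\widetilde H(Xe)$. This is one-dimensional for $X=T_K$. After shifting the grading of $T_K$, we therefore have
\begin{equation}\label{E:split}
T_K\simeq Y_\nu\oplus S\quad\text{in }K^b(\Oo),
\end{equation}
where $\nu=\nu(K)$ is an integer and $S$ is a finite sum of shifts of the $S_j$.

\begin{lemma}\label{L:factor}
Let $\Phi$ be the functor $X\mapsto T_KX$ on $K^b(\Oo)$. There is an integer $c_0\geq1$ with the following property. For all $n\geq1$ and $N\in\Z$ there are a split injection $\iota\colon Y_{N+n\nu}\to\Phi^nY_N$ and a split surjection $\pi\colon\Phi^nY_N\to Y_{N+n\nu}$ such that, for every $c\geq c_0$, the map $\Phi^n(u^c)$ is a non-zero multiple of the composite
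\[
\Phi^nY_{N+2c}\xrightarrow{\ \pi\ }Y_{N+2c+n\nu}\xrightarrow{\ u^c\ }Y_{N+n\nu}\xrightarrow{\ \iota\ }\Phi^nY_N .
\]
\end{lemma}

\begin{proof}
Suppose first that $n=1$, and put $M=N+\nu$. By~\eqref{E:split},
\[
\Phi Y_N\simeq\sigma^NT_K\simeq Y_M\oplus S .
\]
We fix such a splitting for each $N$. The map $\Phi(u^c)\colon Y_{M+2c}\oplus S\to Y_M\oplus S$ has degree $-2c$. The functor $\sigma\cdot-$ is an equivalence which fixes $S$. So the three components that involve $S$ lie in spaces isomorphic to
\[
\Hom^{-2c}(S,S),\qquad\Hom^{-2c}(S,\one),\qquad\Hom^{-2c}(\one,S).
\]
As $S$ is bounded, these vanish for all $c$ at least some $c_0$, which does not depend on $N$. The fourth component lies in
\[
\Hom^{-2c}(Y_{M+2c},Y_M)\cong\Hom^{-2c}(Y_{2c},\one),
\]
which is spanned by $s'$ on the last term. By Lemma~\ref{L:Q}, both $u^c$ and $\Phi(u^c)$ induce isomorphisms on the one-dimensional spaces $\Hom^*(e,-)$. So the fourth component is a non-zero multiple of $u^c$.

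For general $n$, apply $\Phi$ to the factorisation for $n-1$ and use the case $n=1$ on the middle map. The exponent $c$ is unchanged by this step.
\end{proof}

\subsection{A uniform bound}

Put $G(X)=\Hom^*(\one,X)$, the homology of $\widetilde C(X)/(y_2)$. Let $\Pi(X)$ be the homology of the subcomplex $y_2\widetilde C(X)$. There is a natural exact triangle
\begin{equation}\label{E:triangle}
\Pi(X)\to\widetilde H(X)\xrightarrow{\ z\,\mapsto\,\bar z\ }G(X)\to\Pi(X).
\end{equation}
The functor $y_2\widetilde C$ vanishes on $e$, and hence on every crossingless product containing $e$. The only non-zero component of $u\colon Y_2\to\one$ has source $e$. It follows that \emph{$u$ acts as zero on $\Pi$}.

Since $\Hom_\Oo(\one,\one)$ and $\Hom_\Oo(\one,e)$ are spanned by $1$ and $s$, and $xs=s's=0$, one reads off the following two facts.
\begin{enumerate}
\item[(a)] For $M\geq1$, the map $u\colon G(Y_{M+2})\to G(Y_M)$ is surjective. Indeed $G(Y_M)$ lies in degrees $2,\dots,M$ and $G(Q)$ lies in degrees $2$ and $3$, so the analogue of~\eqref{E:les} for $G$ applies.
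\item[(b)] If $g$ generates $\Hom^*(e,Y_M)$, then $gs\in G(Y_M)$ is non-zero if and only if $M\geq2$.
\end{enumerate}

\begin{prop}\label{P:uniform}
Let $K$ be a knot and $\nu=\nu(K)$. There is an integer $C\geq2$ such that the following hold for every $n\geq1$, where $L_N=(K^{\#n})_{2,N}$.
\begin{enumerate}
\item If $N+n\nu\geq2$, then $\epsilon_N\neq0$.
\item If $\epsilon_N\neq0$, then $N+n\nu\geq0$.
\item If $N+n\nu\geq2$, then the image of $u^C\colon\Khr(L_{N+2C})\to\Khr(L_N)$ consists of stable classes.
\end{enumerate}
\end{prop}

\begin{proof}
Write $G_N=G(\Phi^nY_N)$. The class $\bar\epsilon_N\in G_N$ is $gs$, where $g$ generates the one-dimensional space $\Hom^*(e,\Phi^nY_N)$. This generator factors through the summand $Y_{N+n\nu}$. By (b), we have $\bar\epsilon_N\neq0$ if and only if $N+n\nu\geq2$. This proves (1). If $N+n\nu<0$, then $\bar\epsilon_{N+2}=0$, so $\epsilon_{N+2}$ comes from $\Pi$. Hence $\epsilon_N=u\epsilon_{N+2}=0$, which proves (2).

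For (3), take $C=c_0+1$. By Lemma~\ref{L:factor} and (a), the image of $u^c$ in $G_{N+2}$ is the same for all $c\geq c_0$, namely $\iota\, G(Y_{N+2+n\nu})$. Let $z\in\Khr(L_{N+2C})$ and $j\geq c_0$. Then $u^{c_0}\bar z=u^{j}(uw)$ for some $w\in G_{N+2j+4}$. The connecting map in~\eqref{E:triangle} kills $uw$, because $u$ is zero on $\Pi$. So $uw=\bar v$ for some $v\in\Khr(L_{N+2j+2})$. Now $u^{c_0}z-u^jv$ comes from $\Pi$ and is killed by $u$. Therefore $u^Cz=u^{j+1}v$, and $j$ was arbitrarily large.
\end{proof}

\subsection{Cables of sums of torus knots}

Let $J$ be the right-handed $(2,7)$ torus knot. Hedden and Ording~\cite{HO} computed that its positively clasped, $8$-twisted Whitehead double has Rasmussen invariant $2$ in characteristic zero.

\begin{lemma}\label{L:HO}
We have $\nu(\overline J)\geq16$.
\end{lemma}

\begin{proof}
Let $W$ be the mirror image of this Whitehead double, so that its Rasmussen invariant is $-2$. Its genus one Seifert surface is obtained by adding a band to an annulus bounded by $\overline J_{2,-16}$. So there is a connected oriented cobordism of genus one from the unknot to $W$ whose first saddle is $\alpha_{-16}$.

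Consider the induced map on reduced Lee--Bar-Natan homology over $\C[h]$, where $h$ has quantum degree $-2$. By~\cite{Ras}, the generator for the unknot goes to a non-torsion class of quantum degree $-2$. Modulo torsion, the homology of $W$ is free on one generator of quantum degree $-2$. So this class is not divisible by $h$, and its image in $\Khr(W)$ is non-zero. That image is also the image of $\epsilon_{-16}$, so $\epsilon_{-16}\neq0$. Now apply Proposition~\ref{P:uniform}(2) with $n=1$.
\end{proof}

We use the following standard facts about instanton homology.
\begin{enumerate}
\item[(I1)] The saddle maps on $F$ are cobordism maps. Up to sign, they respect composition and isotopy of cobordisms. Also $\dim F(\overline L)=\dim F(L)$. See~\cite{KM11}.
\item[(I2)] For knots, $I^\natural$ is isomorphic to the sutured instanton knot homology $\mathit{KHI}$~\cite{KM11}. The dimension of $\mathit{KHI}$ is multiplicative under connected sum, and its graded Euler characteristic is the Alexander polynomial, up to sign~\cite{KM10}. In particular, $\dim F(K)\geq\det K$.
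\item[(I3)] If a non-trivial knot $K$ has a positive instanton L-space surgery, then all its surgeries of slope at least $2g(K)-1$ are instanton L-spaces~\cite{BS}. In that case $\mathit{KHI}(K)$ has dimension at most one in each Alexander grading~\cite{LY}.
\end{enumerate}
For odd $N$, the determinant of $K_{2,N}$ is $|N|$. By (I2) and the exact triangle, every family of cables satisfies the hypothesis of Proposition~\ref{P:stable}.

\begin{lemma}\label{L:dim}
We have $\dim F(J_{2,13})=13$ and $\dim F(J_{2,15})\geq15$.
\end{lemma}

\begin{proof}
The inequality is the bound by the determinant. The knot $J$ has genus $3$ and a positive lens space surgery, so $S^3_{13/2}(J)$ is an instanton L-space by (I3). By the K\"unneth formula~\cite{Sca}, so is $S^3_{26}(J_{2,13})=S^3_{13/2}(J)\#L(2,1)$. By (I2) and (I3), $\dim F(J_{2,13})$ is the number of terms in the Alexander polynomial. Up to a unit, this polynomial is $\Delta_J(t^2)\Delta_{T_{2,13}}(t)$, which equals
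\[
1-t+t^4-t^5+t^8-t^9+t^{12}-t^{15}+t^{16}-t^{19}+t^{20}-t^{23}+t^{24}.\qedhere
\]
\end{proof}

Say that the pair $(K,N)$ \emph{grows} if $\dim F(K_{2,N})>\dim F(K_{2,N-1})$. Equivalently, $\alpha_N$ is non-zero on $F$.

\begin{lemma}\label{L:sum}
If $N'$ is odd and $(K',N')$ grows, then so do $(K'\#J,N'+14)$ and $(K'\#J,N'+15)$.
\end{lemma}

\begin{proof}
Let $L'$ be the knot $K'_{2,N'}$ and put $b=\dim F(L')$. The saddle $\alpha_N$ for $J$ gives an exact triangle
\[
F(L')\xrightarrow{\ 1\#\alpha_N\ }F(L'\#J_{2,N})\to F(L'\#J_{2,N-1})\to F(L').
\]
So the dimension of $F(L'\#J_{2,N})$ exceeds that of $F(L'\#J_{2,N-1})$ by at most $b$, with equality if and only if $1\#\alpha_N$ is injective. By (I2) and Lemma~\ref{L:dim}, the dimension is $13b$ for $N=13$ and at least $15b$ for $N=15$. Hence $1\#\alpha_N$ is injective for $N=14$ and $N=15$. Fix one of these values.

Put $X'=T_{K'}\sigma^{N'}$ and $X=T_J\sigma^N$, and denote closures by hats. Then $\widehat{X'X}$ is the cable $(K'\#J)_{2,N'+N}$. Let $\beta$ be the saddle which joins the right-hand strand between $X'$ and $X$ to the right-hand closing arc. It is disjoint from the saddle $\alpha_{N'+N}$ below $X$. By (I1), the following square commutes up to sign.
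\[
\begin{array}{ccc}
F(\widehat{X'Xe})&\xrightarrow{\ \alpha_{N'+N}\ }&F(\widehat{X'X})\\[2pt]
\beta\big\downarrow&&\big\downarrow\beta\\[2pt]
F(\widehat{X'}\#\widehat{Xe})&\xrightarrow{\ 1\#\alpha_N\ }&F(\widehat{X'}\#\widehat{X})
\end{array}
\]
The isotopy $Xe\simeq e$ identifies the left-hand map with the saddle $\widehat{X'e}\to\widehat{X'}$. This is $\alpha_{N'}$, which is non-zero by hypothesis. The bottom map is injective, so the top map is non-zero.
\end{proof}

\begin{thm}\label{T:KM}
Let $K_n=(\overline J^{\#n})_{2,-14n-1}$. There is a constant $C$ such that, for every $n\geq2$, the Kronheimer--Mrowka spectral sequence of $K_n$ has a non-zero differential on some page $E_r$ with $r\geq n/C$.
\end{thm}

\begin{proof}
The pair $(J,15)$ grows, by Lemma~\ref{L:dim}. By Lemma~\ref{L:sum} and induction, $(J^{\#n},14n+1)$ grows for all $n\geq1$, and $(J^{\#n},14n+2)$ grows for all $n\geq2$.

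Fix $n\geq2$. Put $L_N=(\overline J^{\#n})_{2,N}$ and $N_0=-14n-1$, so that $K_n=L_{N_0}$. Taking mirror images in the last statement gives $\dim F(L_{N_0})<\dim F(L_{N_0-1})$. By Lemma~\ref{L:dies}, we have $\epsilon_{N_0}\in B_\infty$.

Let $\nu$ and $C$ be given by Proposition~\ref{P:uniform} for the knot $\overline J$. By Lemma~\ref{L:HO}, $N_0+n\nu\geq2n-1$. Put $j=\lfloor(2n-3)/2C\rfloor$ and $N_i=N_0-2Ci$. For $0\leq i\leq j$ we have $N_i+n\nu\geq2$, and so $\epsilon_{N_i}\neq0$. For $1\leq i\leq j$, consider the map
\[
u^C\colon\Khr(L_{N_{i-1}})\to\Khr(L_{N_i}).
\]
It is induced by a filtered map, by Lemma~\ref{L:lift}. It sends $\epsilon_{N_{i-1}}$ to $\epsilon_{N_i}$, by~\eqref{E:ueps}. Its image consists of permanent classes, by Propositions~\ref{P:uniform}(3) and~\ref{P:stable}.

Let $r$ be minimal with $\epsilon_{N_0}\in B_r$. Then $r\geq2$, and the differential on $E_r$ is non-zero. Since $B_1=0$ and no $\epsilon_{N_i}$ vanishes, Lemma~\ref{L:shorten} shows inductively that $\epsilon_{N_i}\in B_{r-i}$ and $r-i\geq2$ for all $i\leq j$. As $C\geq2$, we conclude that
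\[
r\geq j+2>\frac{2n-3}{2C}+1\geq\frac nC.\qedhere
\]
\end{proof}

Tensoring with $\C$ is exact, so the theorem also holds with rational or integer coefficients.

\section{The Ozsv\'ath--Szab\'o spectral sequence}\label{S:OS}

In this section $k=\mathbb{F}_2$ and $F(L)=\widehat{HF}(\Sigma(\overline L);\mathbb{F}_2)$. We give examples in which Lemma~\ref{L:shorten} applies with $f$ the identity, and then compare both families with their crossing numbers.

\begin{thm}\label{T:OS}
For every $m\geq2$, the Ozsv\'ath--Szab\'o spectral sequence of the pretzel knot $P(-m,m+1,2m+1)$ has a non-zero differential on some page $E_r$ with $r\geq m$.
\end{thm}

\begin{proof}
Let $T$ be the tangle formed by the first two columns, so that $L_N=P(-m,m+1,N)$. Grade the columns as $\sigma^{-m}$ and $\sigma^{m+1}$. Then $T$ lies in degrees $-m$ to $m+1$. The closure of $Te$ is that of the braid $\sigma^{-m}\sigma^{m+1}$, an unknot with homology in degree $0$. Hence $\epsilon_N$ has degree $N$. We have
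\[
\dim F(L_N)\geq\det L_N=|m(m+1)-N|,
\]
so Proposition~\ref{P:stable} applies.

The complex $TQ$ vanishes above degree $m+4$. By~\eqref{E:les}, the map $u$ is surjective onto $\Khr^{\,i}(L_N)$ for $i\geq m+2$. So all classes of degree at least $m+2$ are stable, and hence permanent. By~\eqref{E:les} again, $u$ is injective on classes of degree at least $m+5$. We have $2m+3\geq m+5$, and $\epsilon_N\neq0$ for large $N$. Therefore $\epsilon_{2m+1}\neq0$, by~\eqref{E:ueps}.

The branched double cover of $T$ is Seifert fibred over a disc, with exceptional fibres of orders $m$ and $m+1$, and it has an $S^3$ filling. So it is the exterior of the torus knot $T_{m,m+1}$, up to orientation. The manifolds $\Sigma(L_N)$ are the integer surgeries, and $\Sigma(L_0)$ is the reducible one, of slope $m(m+1)$. Comparing determinants shows that $\Sigma(L_N)$ has slope $m(m+1)-N$. For $N=2m+1$, this is $m^2-m-1=2g(T_{m,m+1})-1$, so the surgery is an L-space~\cite{OS11}. Thus
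\[
\dim F(L_{2m+1})=m^2-m-1<m^2-m\leq\dim F(L_{2m}),
\]
and $\epsilon_{2m+1}\in B_\infty$ by Lemma~\ref{L:dies}.

Let $r$ be minimal with $\epsilon_{2m+1}\in B_r$, so that the differential on $E_r$ is non-zero. If $2m+1-r\geq m+2$, then Lemma~\ref{L:shorten}, applied to the identity map, gives $\epsilon_{2m+1}\in B_{r-1}$. This contradicts minimality, so $r\geq m$.
\end{proof}

\begin{exmp}
The knot $P(-2,3,5)$ is $T_{3,5}$, and its branched double cover is the Poincar\'e sphere. Here the theorem recovers the known failure of degeneration at $E_2$.
\end{exmp}

\begin{corollary}
Let $\lkm(c)$ and $\los(c)$ be the largest values of the two invariants on knots with at most $c$ crossings. With $C$ as in Theorem~\ref{T:KM}, we have, for $c\geq57$,
\[
\frac1C\Bigl\lfloor\frac{c-1}{28}\Bigr\rfloor\leq\lkm(c)\leq c,\qquad\qquad
\Bigl\lfloor\frac{c-2}{4}\Bigr\rfloor\leq\los(c)\leq c .
\]
\end{corollary}

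\begin{proof}
The multicomplex of a diagram with $c$ crossings is supported in $c+1$ consecutive degrees, which gives the upper bounds. The standard diagram of $\overline J^{\#n}$ has $7n$ crossings, all negative. Its blackboard double has $28n$ crossings and is the $(2,-14n)$-cable, so $K_n$ has a diagram with $28n+1$ crossings. The pretzel diagram of $P(-m,m+1,2m+1)$ has $4m+2$ crossings. The lower bounds now follow from Theorems~\ref{T:KM} and~\ref{T:OS}.
\end{proof}

\end{document}
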